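# The scaling limit of the condensing symmetric inclusion process in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala, Carinci and Redig computed the limiting variance of the density field of the symmetric inclusion process in the sticky condensation regime. We identify the limit of the field itself. It converges in path space to the mass process of the Le Jan–Raimond (uniform Howitt–Warren) flow. The positions and sizes of the individual condensates converge as well, and any finite number of labelled particles converge to sticky Brownian motions. In this regime we need only a finite-variance jump kernel and a first-moment bound on the initial data. We also treat the two adjacent regimes, where the limits are the coalescing Brownian flow and the heat equation.

## 1. Introduction

### 1.1 The model

Let $p:\mathbb Z\to[0,\infty)$ be symmetric, with $p(0)=0$, with support generating $\mathbb Z$, and with finite variance, normalised by $\sum_r r^2p(r)=1$. In the symmetric inclusion process (SIP) with parameter $k>0$, a particle jumps from $i$ to $j$ at rate $p(j-i)\eta_i(k+\eta_j)$. We take $k=k_N$ with
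$$\theta_N:=Nk_N\to\theta\in[0,\infty],$$
shrink space by $N$, and speed up time by $N^2/k$. The process then lives on $\mathbb Z_N=N^{-1}\mathbb Z$ and has jump rates
$$c(y-x)\,\eta_x(1+\eta_y/k),\qquad c(u)=N^2p(Nu).$$
The *sticky regime* is $0<\theta<\infty$. Throughout we assume
$$\delta_N(\varepsilon):=(1+\theta_N^{-1})\sum_{|u|>\varepsilon}c(u)\to0\qquad\text{for every }\varepsilon>0. \tag{1}$$
This is automatic if $\theta>0$. If $\theta=0$, it holds for example when $p$ has finite range.

For any mass scale $M_N\to\infty$, the density field is
$$\mu^N_t=M_N^{-1}\sum_{x\in\mathbb Z_N}\eta_x(t)\,\delta_x .$$
By an infinite system we mean any weak limit point, as $\ell\to\infty$, of the finite systems started from $\eta(0)1_{[-\ell,\ell]}$. Such limit points exist under our hypotheses (§5.6).

### 1.2 Previous results

In the sticky regime, Carinci, Giardinà and Redig [CGR] showed that two nearest-neighbour particles converge to sticky Brownian motions, and found the Laplace transform of the limiting variance of the field. Ayala, Carinci and Redig [ACR] proved Mosco convergence for the difference of two particles with finite-range $p$. Their main theorem gives $\lim_N\operatorname{Var}\mu_t^N(\varphi)$ for i.i.d. initial data with finite variance. To my knowledge, neither the limit of three or more particles nor the limit law of the field was known in this regime.

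Outside it, Ayala [A] treated $n$ particles with $k$ fixed. Kim and Landim [KL] proved convergence to coalescing Brownian motions on the torus, for nearest-neighbour jumps, under the condition $k_NN^3\log N\to0$, starting from a fixed number of isolated condensates. Condensation on a fixed finite graph and on the complete graph is treated in [GRV] and [CGG].

### 1.3 The limit objects

For $0<\theta<\infty$, an $n$-tuple of *$\theta$-sticky Brownian motions* is a continuous martingale $X$ in $\mathbb R^n$ with $\langle X_i,X_j\rangle_t=\int_0^t1\{X_i(s)=X_j(s)\}ds$ such that, for every nonempty $\Delta\subset\{1,\dots,n\}$,
$$\max_{i\in\Delta}X_i(t)-\theta\int_0^t\mathsf h\big(g_\Delta(X(s))\big)ds\quad\text{is a martingale.} \tag{2}$$
Here $g_\Delta(x)$ is the number of $i\in\Delta$ attaining the maximum, and $\mathsf h(g)=\sum_{j=1}^{g-1}1/j$. This is the Howitt–Warren martingale problem with zero drift and characteristic measure $\frac\theta2dq$, in the form of [SSS, Definition 2.2]. It has a unique solution in law from every starting point, and the solution is a Feller process [HW, SSS].

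For $\theta=0$ we take coalescing Brownian motions, and for $\theta=\infty$ independent ones. Write $P_t$ for the semigroup. In each case there is a stochastic flow of kernels $K$ with
$$P_t(x,dy)=E\prod_{i=1}^nK_{0,t}(x_i,dy_i),$$
see [LR1, HW]. It is the Arratia flow for $\theta=0$, the Le Jan–Raimond flow for $0<\theta<\infty$, and the heat kernel for $\theta=\infty$.

### 1.4 Results

Let $X^N$ be the system of $n$ labelled SIP particles, with generator (5) below.

**Theorem A (particles).** *Let $\theta\in[0,\infty)$, $n\ge1$, and let the deterministic starting points $X^N(0)$ converge to $x\in\mathbb R^n$. Then $X^N$ converges in law in Skorokhod space to $\theta$-sticky Brownian motions started at $x$.*

Let $\mathcal M$ be the space of Radon measures on $\mathbb R$ with the vague topology. For $\nu\in\mathcal M$, let $\Pi(\nu)=\sum_{x:\nu(\{x\})>0}\delta_{(x,\nu(\{x\}))}$. This is a point measure on $\mathbb R\times(0,\infty)$, and we again use the vague topology.

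**Theorem B (field and condensates).** *Let $\theta\in[0,\infty]$. Suppose that $\mu_0^N$ converges in law in $\mathcal M$ to a possibly random $\mu_0$, and that*
$$\sup_{N}\sup_{a\in\mathbb R}E\mu_0^N([a,a+1])<\infty. \tag{3}$$

1. *$\mu^N$ converges in law in $D([0,\infty),\mathcal M)$ to a continuous version of $\mu_t=\mu_0K_{0,t}$, where $K$ is independent of $\mu_0$.*
2. *If $\theta<\infty$ and $t_1,\dots,t_l>0$, then $(\Pi(\mu^N_{t_j}))_{j\le l}$ converges in law to $(\Pi(\mu_{t_j}))_{j\le l}$, jointly with part 1.*

For $\theta<\infty$ and fixed $t>0$, the measure $\mu_t$ is a.s. purely atomic [SSS, §2]. So part 2 says that asymptotically all mass sits in macroscopic piles on single sites, and it gives their joint law.

For a partition $\pi$ of $\{1,\dots,n\}$, let $\iota_\pi:\mathbb R^\pi\to\mathbb R^n$ be given by $(\iota_\pi z)_i=z_B$ for $i\in B\in\pi$. Let $\lambda_\pi$ be the image of Lebesgue measure under $\iota_\pi$, and set
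$$m=\sum_\pi w_\pi\lambda_\pi,\qquad w_\pi=\theta^{|\pi|-n}\prod_{B\in\pi}(|B|-1)!\,.$$

**Corollary C (the setting of [ACR]).** *Let $0<\theta<\infty$ and $M_N=N$. Let the $\eta_x(0)$ be i.i.d. with a fixed law of mean $\rho<\infty$. Then Theorem B holds with $\mu_0=\rho\,dx$.*

*Suppose moreover that $E\eta_0(0)^n<\infty$ and that, as in [ACR], the infinite system satisfies self-duality (identity (15) below). Then for every Schwartz function $\varphi$ and $t>0$,*
$$\lim_NE\,\mu^N_t(\varphi)^n=\rho^n\int\varphi^{\otimes n}q_t\,dm,\qquad q_t(x)=P_x\big(X_1(t),\dots,X_n(t)\text{ are distinct}\big).$$
*For $n=2$, with $a_t(w)=e^{2\theta|w|+4\theta^2t}\operatorname{erfc}\big(2\theta\sqrt t+\frac{|w|}{2\sqrt t}\big)$, this gives*
$$\lim_N\operatorname{Var}\mu_t^N(\varphi)=\frac{\rho^2}{\theta}\big(1-a_t(0)\big)\int\varphi^2-\rho^2\iint\varphi(x)\varphi(y)\,a_t(x-y)\,dx\,dy. \tag{4}$$

Formula (4) is the variance limit studied in [ACR]. In their notation $\theta=1/(\sqrt2\gamma)$, and their time $t$ is our $t/2$. The constants printed in their arXiv version differ from (4), mainly because $\theta=\sqrt2\gamma$ is inserted there into the sticky transition kernel.

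Section 6 also covers the torus when $\theta=0$. For macroscopic positions and masses, this weakens the condition $k_NN^3\log N\to0$ of [KL] to $k_NN\to0$ and allows general initial profiles. We do not recover their finer microscopic statement that there are no stray particles outside the condensates.

**Method and credit.** The variational approach follows [ACR], who compare the two-particle Dirichlet form with that of a random walk. Our key step is a comparison, with constant one and for every $n$, with a dynamics in which whole blocks of particles jump (Lemma 2). Related comparisons were used for spectral gaps by Kim and Sau [KS]. The measure $m$ and the limit form come from Le Jan and Raimond [LR2]; see also [BW].

**Conventions.** $N$ is large. Constants $C$ may depend on $p$, $(k_N)$, $n$, a time horizon $T$, the test functions and the bound (3), but not on $N$. On $\mathbb R^n$, $|\cdot|$ is the maximum norm. Sections 2–4 hold, with the same proofs, when $c$ is replaced by its truncation $c^\circ=c\,1_{[-1,1]}$.

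## 2. A priori estimates

Let $A\varphi(x)=\sum_uc(u)[\varphi(x+u)-\varphi(x)]$, so that $|A\varphi|\le\frac12\|\varphi''\|_\infty$. The labelled system has semigroup $P^N_t$ and generator
$$Lf(x)=\sum_iA_if(x)+\frac1k\sum_{i\ne j}c(x_i-x_j)\big[f(x^{i\leftarrow j})-f(x)\big]. \tag{5}$$
Here $A_i$ acts on $x_i$, and $x^{i\leftarrow j}$ is $x$ with $x_i$ replaced by $x_j$.

For a finite configuration $\eta$ with particles at $y_1,y_2,\dots$, put $\eta^{(n)}(f)=\sum f(y_{i_1},\dots,y_{i_n})$, summed over distinct indices. If $\mathcal L$ is the generator of $\eta$, self-duality [GKRV] takes the form
$$\mathcal L\,\eta^{(n)}(f)=\eta^{(n)}(Lf). \tag{6}$$
Indeed, the only extra terms on the left are inclusion jumps of a selected particle onto an unselected one. They cancel in pairs when these two particles exchange roles.

For $g:\mathbb Z_N^d\to\mathbb R$, put $\|g\|^2=N^{-d}\sum g^2$ and
$$\mathcal R(g)=\frac12\sum_{l=1}^d\sum_uc(u)\,\|g(\cdot+ue_l)-g\|^2 .$$
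Let $\nabla_N$ be the vector of nearest-neighbour difference quotients. Since $1$ is a finite sum of elements of the support of $p$,
$$\|\nabla_Ng\|^2\le C\,\mathcal R(g). \tag{7}$$

For $n=2$, the difference $W=X_1^N-X_2^N$ is a Markov chain with generator
$$L^{\rm d}v(w)=2Av(w)+2k^{-1}c(w)[v(0)-v(w)].$$
It is reversible for $m^{\rm d}(w)=N^{-1}+\theta_N^{-1}1_{w=0}$, with Dirichlet form
$$\mathcal E^{\rm d}(v)=2\mathcal R(v)+2\theta_N^{-1}\sum_wc(w)(v(w)-v(0))^2 .$$
By (7),
$$\|v\|_\infty^2\le2\|v\|\,\|\nabla_Nv\|\le C\|v\|_{L^2(m^{\rm d})}\mathcal E^{\rm d}(v)^{1/2}.$$
The spectral theorem then gives $\|e^{tL^{\rm d}}\|_{2\to\infty}^2\le Ct^{-1/2}$. So the transition density of $W$ with respect to $m^{\rm d}$ is at most $Ct^{-1/2}$. By (6), for every $n$, every starting point $x$, and every $h\ge0$ with $h(0)=0$,
$$E_x\sum_{i\ne j}h\big(X^N_i(t)-X^N_j(t)\big)\le\frac{C}{N\sqrt t}\sum_wh(w). \tag{8}$$

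**Lemma 1.** *Uniformly in the starting point $x$:*

* (a) *the probability of a jump longer than $\varepsilon$ before time $T$ is at most $C\delta_N(\varepsilon)$;*
* (b) *$P_x(\sup_{s\le t}|X^N(s)-x|>\varepsilon)\le C_\varepsilon t+C\delta_N(\varepsilon/3n)$ for $t\le1$;*
* (c) *for the kernel $c^\circ$ and any $\lambda>0$, $E_x\exp(\lambda\sup_{s\le T}|X^N(s)-x|)\le C_\lambda$ for large $N$.*

*Proof.* (a) Bound the expected rate of such jumps using (8) with $h(w)=k^{-1}c(w)1_{|w|>\varepsilon}$.

(b) Let $\varepsilon'=\varepsilon/3n$, and let $O$ be the $\varepsilon'$-neighbourhood of $\{x_1,\dots,x_n\}$. Choose $\varphi\ge0$ vanishing at each $x_i$ and equal to $1$ off $O$, with $\|\varphi''\|_\infty\le C_\varepsilon$. By (6), $\sum_i\varphi(X^N_i)$ has drift at most $C_\varepsilon$. So some particle leaves $O$ by time $t$ with probability at most $C_\varepsilon t$.

If no particle leaves $O$ and no jump exceeds $\varepsilon'$, then each particle stays in one component of the $\frac32\varepsilon'$-neighbourhood of $\{x_1,\dots,x_n\}$. Such a component has length at most $\varepsilon$.

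(c) Let $\tau_1<\tau_2<\cdots$ be the successive times at which $X^N$ has moved by more than $1$. Each such displacement is at most $2$. By (b), we can choose $t$ small and then $b$ large so that $E_xe^{-b\tau_1}\le P_x(\tau_1\le t)+e^{-bt}\le e^{-3\lambda}$ for all $x$. The strong Markov property gives
$$P_x\Big(\sup_{s\le T}|X^N(s)-x|>2j\Big)\le P_x(\tau_j\le T)\le e^{bT-3\lambda j}.\qquad\square$$

By (a), (b) and Aldous' criterion, the sequence $X^N$ in Theorem A is tight and its limit points are continuous.

## 3. Proof of Theorem A for $0<\theta<\infty$

### 3.1 Comparison with moving blocks

Let $\xi_y(x)=\#\{i:x_i=y\}$. By detailed balance, $L$ is reversible for
$$m_N(x)=\theta_N^{-n}\prod_y k(k+1)\cdots(k+\xi_y(x)-1).$$
Recall that $k(k+1)\cdots(k+j-1)=\sum\prod_{B}k(|B|-1)!$, where the sum is over partitions of a $j$-set. Therefore
$$m_N=\sum_\pi w^N_\pi\lambda^N_\pi .$$
Here $w_\pi^N$ is $w_\pi$ with $\theta_N$ in place of $\theta$, and $\lambda^N_\pi$ gives mass $N^{-|\pi|}$ to each point of $\iota_\pi\mathbb Z_N^\pi$. In particular $m_N\to m$ vaguely.

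Write $\langle\cdot,\cdot\rangle_N$ and $\|\cdot\|_N$ for the inner product and norm of $L^2(m_N)$. Set $\mathcal E_N(f)=-\langle f,Lf\rangle_N$ and $f_\pi=f\circ\iota_\pi$.

**Lemma 2.** *For all $n$, $N$, $k>0$ and $f\in L^2(m_N)$,*
$$\mathcal E_N(f)\ge\sum_\pi w^N_\pi\,\mathcal R(f_\pi).$$

*Proof.* Both sides are sums over moves between two sites $a,b$. Fix $\{a,b\}$, the set $I$ of particles located in $\{a,b\}$, and the positions of all other particles. Identify the resulting set of configurations with $\{\pm1\}^I$.

Let $(\pi,s)$ be a random partition of $I$ together with signs $s\in\{\pm1\}^I$ that are constant on its blocks, with probability proportional to $\prod_{B\in\pi}k(|B|-1)!$. The law of $s$ is $m_N$ conditioned on our set of configurations. After removing a common factor, the contributions to the two sides are $-E[f\,Gf]$ and $E[f\,Hf]$, where
$$Gf(s)=\sum_i[f(s^{\{i\}})-f(s)]+\frac1k\sum_{i\ne j}[f(s^{i\leftarrow j})-f(s)],$$
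$$Hf(s)=E\Big[\sum_{B\in\pi}\big(f(s)-f(s^B)\big)\,\Big|\,s\Big].$$
Here $s^B$ is $s$ with the signs in $B$ flipped. Both operators are self-adjoint for the law of $s$. For $H$, this holds because the block signs are i.i.d. uniform given $\pi$.

For $F\subset I$, let $s_F=\prod_{i\in F}s_i$, and let $V_j=\operatorname{span}\{s_F:|F|\le j\}$. For $|F|=j$ we have, modulo $V_{j-1}$,
$$-Gs_F\equiv\Big(2j+\frac{j(j-1)}k\Big)s_F+\frac1k\sum_{i\in F,\ l\in I\setminus F}\big(s_F-s_{(F\setminus\{i\})\cup\{l\}}\big).$$
The last sum is a graph Laplacian on $j$-subsets, so it has nonnegative spectrum. Thus $G$ preserves $V_j$, and all eigenvalues of $-G$ on $V_j/V_{j-1}$ are at least $2j$.

Next, $Hs_F=2s_F\,o_F(s)$, where $o_F(s)\in[0,j]$ is the conditional mean number of blocks $B$ with $|B\cap F|$ odd. Given $s$, the partition $\pi$ consists of independent Ewens$(k)$ partitions of $\{i:s_i=1\}$ and $\{i:s_i=-1\}$. Ewens partitions are exchangeable and consistent under restriction. Hence $o_F$ is a function of $(s_i)_{i\in F}$ alone, and it is the same symmetric function for all $F$ of size $j$. It follows that $Hs_F\equiv h_js_F$ modulo $V_{j-1}$, where $h_j\le2j$ is the average of $2o_F$ over uniform signs.

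By self-adjointness, both operators preserve each of the orthogonal spaces $V_j\ominus V_{j-1}$. On that space, $-G\ge2j\ge h_j=H$. $\square$

For $g$ on $\mathbb Z_N^d$, splitting the Fourier integral and using (7) gives $\|g\|^2\le s\mathcal R(g)+Cs^{-d/2}(N^{-d}\sum|g|)^2$ for all $s>0$. The weights $w^N_\pi$ are bounded above and below, so Lemma 2 yields the Nash inequality
$$\|f\|_N^2\le s\,\mathcal E_N(f)+Cs^{-n/2}\|f\|^2_{L^1(m_N)},\qquad 0<s\le1 .$$
If $\|f\|_{L^1(m_N)}=1$, then $y(t)=\|P^N_tf\|_N^2$ therefore satisfies $y'\le-y^{1+2/n}/C$ as long as $y\ge C$. Hence $\|P^N_t\|_{1\to2}\le C(t)$. By symmetry,
$$P_x(X^N(t)=x')\le C(s)\,m_N(x')\qquad\text{for all }x,x'\text{ and }t\ge s>0. \tag{9}$$

### 3.2 The limit form and a core

The measures $\lambda_\pi$ are mutually singular, so an element $f\in L^2(m)$ is a family of functions $f_\pi\in L^2(\mathbb R^\pi)$. Let $\mathcal D$ consist of those $f$ such that:

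* each $f_\pi$ lies in $H^1(\mathbb R^\pi)$;
* whenever $\pi'$ is obtained from $\pi$ by merging two blocks $B,B'$, the trace of $f_\pi$ on $\{z_B=z_{B'}\}$ is $f_{\pi'}$.

Set
$$\mathcal E(f)=\frac12\sum_\pi w_\pi\int_{\mathbb R^\pi}\|\nabla f_\pi\|_2^2\,dz,\qquad \|f\|_{\mathcal D}^2=\mathcal E(f)+\|f\|^2_{L^2(m)} .$$
This form is closed by the trace theorem.

**Lemma 3.** *The space $\mathcal C=\{f\in C_c^\infty(\mathbb R^n):\partial_if=\partial_jf\text{ on }\{x_i=x_j\}\text{ for all }i,j\}$ is dense in $\mathcal D$.*

*Proof.* Fix $\pi$. Let $\Omega_\pi\subset\mathbb R^\pi$ be the set of points with distinct coordinates, and put $V(z)=1+\sum_{B\ne B'}(z_B-z_{B'})^{-2}$. Write $x=\iota_\pi z+y$, where $z$ is the vector of block averages of $x$. Take a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1/9,\infty)$. For $g\in C_c^\infty(\Omega_\pi)$, define
$$T_\pi g(x)=g(z)\,\chi\big(\|y\|_2^2\,V(z)\big).$$

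On the support of $T_\pi g$ we have $\|y\|_2\le\frac13|z_B-z_{B'}|$ for all $B\neq B'$, so coordinates from different blocks are distinct. The function is also invariant under permutations within blocks. Hence $T_\pi g\in\mathcal C$. Moreover $(T_\pi g)_\pi=g$, and $(T_\pi g)_{\pi'}=0$ unless $\pi'$ refines $\pi$.

Since $|\nabla V|\le CV^{3/2}$,
$$|T_\pi g|+|\nabla T_\pi g|\le C\big(|\nabla g|+V^{1/2}|g|\big)(z)\,1_{\|y\|_2\le1}.$$
If $\pi'$ refines $\pi$, then $(z,y)$, with $y$ in a suitable subspace, are linear coordinates on $\iota_{\pi'}\mathbb R^{\pi'}$. The one-dimensional Hardy inequality gives $\int Vg^2\le C\|g\|^2_{H^1}$. So $\|T_\pi g\|_{\mathcal D}\le C\|g\|_{H^1}$, and $T_\pi$ extends to a bounded map from $H^1_0(\Omega_\pi)$ into the closure $\overline{\mathcal C}$.

Now suppose that $f\in\mathcal D$ has $f_{\pi'}=0$ whenever $|\pi'|<d$. This is vacuous for $d=1$. If $|\pi|=d$, then $f_\pi$ has zero trace on every hyperplane $\{z_B=z_{B'}\}$. The components of $\Omega_\pi$ are convex cones, so $f_\pi\in H_0^1(\Omega_\pi)$. The function $f-\sum_{|\pi|=d}T_\pi f_\pi$ then has zero components for all $|\pi'|\le d$. After $n$ such steps we reach $0$. Hence $\mathcal D=\overline{\mathcal C}$. $\square$

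### 3.3 Convergence of the forms

**Lemma 4.** *If $f\in\mathcal C$, then $\mathcal E_N(f)\to\mathcal E(f)$.*

*Proof.* For $r\ne0$, put $m_N^{i,r}(x)=m_N(x)\big(1+\xi_{x_i+r/N}(x)/k\big)$. Then
$$\mathcal E_N(f)=\frac12\sum_{i,r}p(r)\int N^2\big(f(x+re_i/N)-f(x)\big)^2\,m_N^{i,r}(dx).$$
Writing $B=B_\pi(i)$ for the block containing $i$, we have
$$m_N^{i,r}=m_N+\sum_\pi\sum_{B'\ne B}\frac{w^N_\pi|B'|}{k}\,1\{z_{B'}=z_B+r/N\}\,\lambda_\pi^N .$$
Let $\pi'$ be obtained by merging $B$ and $B'$ into a block $U$. The corresponding term converges vaguely to
$$\theta^{-1}w_\pi|B'|\,\lambda_{\pi'}=\binom{|U|-1}{|B|-1}^{-1}w_{\pi'}\lambda_{\pi'} .$$
For fixed $\pi'$, the inverse binomial coefficients sum to $|U|-1$ over the sets $B$ with $i\in B\subsetneq U$. Hence $m_N^{i,r}\to\sum_\pi|B_\pi(i)|\,w_\pi\lambda_\pi$ vaguely.

The same expansion bounds the $m_N^{i,r}$-mass of a compact set uniformly in $r$ and $N$. Detailed balance gives $m_N^{i,r}(x)=m_N^{i,-r}(x+re_i/N)$. So the $r$-th integral is at most $Cr^2$, and dominated convergence gives
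$$\mathcal E_N(f)\to\frac12\sum_\pi w_\pi\int\sum_{B\in\pi}|B|\sum_{i\in B}(\partial_if)^2\,d\lambda_\pi .$$
For $f\in\mathcal C$, the derivatives $\partial_if$ with $i\in B$ agree on the range of $\iota_\pi$. Therefore $|B|\sum_{i\in B}(\partial_if)^2=(\partial_Bf_\pi)^2$ there. $\square$

**Lemma 5.** *Suppose $\mathcal E_N(f_N)+\|f_N\|_N^2$ is bounded. Then every subsequence has a further subsequence along which, for some $f\in\mathcal D$,*
$$\langle g,f_N\rangle_N\to\langle g,f\rangle_{L^2(m)}\ \ \text{for all }g\in C_c(\mathbb R^n),\qquad \|f\|_{\mathcal D}^2\le\liminf\big(\mathcal E_N(f_N)+\|f_N\|^2_N\big).$$

*Proof.* Triangulate $\mathbb R^n$ by the hyperplanes $x_i\in\mathbb Z_N$ and $x_i-x_j\in\mathbb Z_N$. Let $\hat f_N$ be the piecewise affine interpolation of $f_N$. This interpolation commutes with each restriction $f\mapsto f_\pi$. It does not increase $L^2$ norms, by Jensen's inequality, and its partial derivatives are nearest-neighbour difference quotients.

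By Lemma 2 and (7), $\hat f_N$ is bounded in $\mathcal D$. Let $f$ be a weak subsequential limit. The convergence of inner products follows from the uniform continuity of $g$. Weak lower semicontinuity gives $\|f\|_{L^2(m)}\le\liminf\|f_N\|_N$.

Fix $\pi$, $B$ and $r$. The interpolation of $N\big(f_{N,\pi}(\cdot+re_B/N)-f_{N,\pi}\big)$ converges in distributions to $r\,\partial_Bf_\pi$. So the lower limit of its squared norm is at least $r^2\int(\partial_Bf_\pi)^2$. Multiply by $\frac12w^N_\pi p(r)$ and sum. Fatou's lemma and Lemma 2 give $\mathcal E(f)\le\liminf\mathcal E_N(f_N)$. $\square$

### 3.4 Identification of the limit

Let $\mathsf L$ be the self-adjoint generator of $(\mathcal E,\mathcal D)$, and fix $g\in C_c(\mathbb R^n)$. The function $u_N=(1-L)^{-1}g$ minimises
$$J_N(v)=\mathcal E_N(v)+\|v\|_N^2-2\langle g,v\rangle_N .$$
Likewise $u=(1-\mathsf L)^{-1}g$ minimises the corresponding functional $J$ on $\mathcal D$. Lemma 5 gives $\liminf J_N(u_N)\ge J(u)$. With Lemma 4 we obtain, for $f\in\mathcal C$,
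$$\limsup\|f-u_N\|_N^2\le\limsup\big(J_N(f)-J_N(u_N)\big)\le J(f)-J(u)=\|f-u\|_{\mathcal D}^2. \tag{10}$$

Let $X$ be a subsequential limit of $X^N$. Fix $0<s<t$ and a bounded continuous function $Z$ of finitely many positions at times at most $s$. Define
$$\Lambda(v,g)=E\Big[Z\Big(v(X(t))-v(X(s))-\int_s^t(v-g)(X(r))\,dr\Big)\Big],$$
and define $\Lambda_N$ in the same way for $X^N$.

By (9), $|\Lambda_N(v,g)|\le C(\|v\|_N+\|g\|_N)$. The laws of $X(r)$ for $r\ge s$ are at most $Cm$, so $\Lambda$ is continuous on $L^2(m)^2$. Since $\Lambda_N(u_N,g)=0$, (10) gives
$$|\Lambda(f,g)|=\lim|\Lambda_N(f,g)|\le C\|f-u\|_{\mathcal D},\qquad f\in\mathcal C.$$
By Lemma 3, $\Lambda((1-\mathsf L)^{-1}g,g)=0$. This extends by continuity to all $g\in L^2(m)$. Letting $s\downarrow0$, we conclude that
$$v(X(t))-\int_0^t\mathsf Lv(X(r))\,dr$$
is a martingale whenever $v\in\operatorname{Dom}\mathsf L$ is bounded and continuous and $\mathsf Lv$ is bounded. We apply this to two kinds of function.

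First let $v\in C_c^\infty(\mathbb R^n)$. Integration by parts on each $\mathbb R^\pi$ gives $\mathsf Lv=\frac12\sum_{i,j}1_{x_i=x_j}\partial_i\partial_jv$. So $X$ is a continuous martingale with the required brackets.

Next let $v=\chi\cdot\max_{i\in\Delta}x_i$ with $\chi\in C_c^\infty(\mathbb R^n)$. This function is Lipschitz, so it lies in $\mathcal D$. On $\mathbb R^\pi$, half the distributional Laplacian of the maximum is
$$\sum_{\{B,B'\}}\delta(z_B-z_{B'})\,1\{z_B=\max_{i\in\Delta}x_i\},$$
summed over unordered pairs of distinct blocks that both meet $\Delta$. Each such measure is a restriction of $\lambda_{\pi'}$, where $\pi'$ is the merged partition. Testing against the core $\mathcal C$ shows that $v\in\operatorname{Dom}\mathsf L$, with $\mathsf Lv$ bounded.

We compute $\mathsf Lv$ in the interior of $\{\chi=1\}$, at a $\lambda_{\pi'}$-typical point. Let $U\in\pi'$ be the block carrying the maximum, and let $j=|U\cap\Delta|=g_\Delta(x)$. Then $\mathsf Lv$ is the sum of $w_\pi/w_{\pi'}$ over the splittings $\{B,B'\}$ of $U$ in which both parts meet $\Delta$. This sum is
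$$\theta\sum_{\{B,B'\}}\int_0^1q^{|B|-1}(1-q)^{|B'|-1}dq=\frac\theta2\int_0^1\frac{1-q^j-(1-q)^j}{q(1-q)}\,dq=\theta\,\mathsf h(j).$$
So the process in (2) is a local martingale. It is a martingale because each $X_i$ is a Brownian motion and the compensator has bounded rate. Uniqueness for the Howitt–Warren problem completes the proof. $\square$

## 4. The two adjacent regimes

### 4.1 Proof of Theorem A for $\theta=0$

Minimise $\mathcal E^{\rm d}(v)+N^{-1}\sum_{w\ne0}v(w)^2$ over square-summable $v$ with $v(0)=1$. Call the minimiser $v_N$ and the minimum $\kappa_N$. Testing with a smooth bump equal to $1$ on $[-1,1]$ gives $\kappa_N\le C+2\delta_N(1)\le C$.

The Euler–Lagrange equation is $L^{\rm d}v_N=v_N$ off $0$. Hence $v_N(w)=E_we^{-\tau}$, where $\tau$ is the hitting time of $0$ by $W$. It also follows that $\kappa_N=-m^{\rm d}(0)L^{\rm d}v_N(0)$. So $h_N=1-v_N\ge0$ satisfies
$$L^{\rm d}h_N\le C\theta_N,\qquad h_N(w)\le C|w|^{1/2},\qquad\liminf_N\inf_{|w|\ge\varepsilon}h_N(w)>0\quad(\varepsilon>0).$$
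The second bound follows from (7) and Cauchy–Schwarz, and the third from Lemma 1(b).

Suppose first that all coordinates of $x$ are equal. By (6), the nonnegative process $\sum_{i\ne j}h_N(X_i^N-X_j^N)$ has drift at most $C\theta_N\to0$. Its initial value tends to $0$, so its supremum on $[0,T]$ tends to $0$ in probability. Thus every limit point has $X_1=\dots=X_n$. Applying (6) to $\sum_i\varphi(X^N_i)$ shows that this common path is a Brownian motion.

For general $x$, we use induction on the number $d\ge2$ of distinct coordinates. Group the labels according to their coordinate in $x$. Let $Y^N$ be the system with inclusion jumps between groups suppressed. By the case $d=1$, $Y^N$ converges to a process $Y$ consisting of $d$ independent Brownian motions.

Let $T_\varepsilon$ be the first time two particles of different groups are within distance $\varepsilon$. Couple $X^N$ and $Y^N$ so that they agree until $X^N$ makes a suppressed jump. By Lemma 1(a), they agree on $[0,T\wedge T_\varepsilon]$ with probability at least $1-C\delta_N(\varepsilon)$.

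For small fixed $\varepsilon>0$, the functional $T_\varepsilon$ is a.s. continuous at $Y$. Also $T_\varepsilon(Y)\to T_0(Y)<\infty$ as $\varepsilon\to0$. So if $\varepsilon_N\to0$ slowly enough, the time $T_{\varepsilon_N}(X^N)$ and the path $X^N$ stopped at that time converge jointly to $T_0(Y)$ and $Y$ stopped at $T_0(Y)$. The endpoint has fewer than $d$ distinct coordinates. The strong Markov property and the induction hypothesis, which holds for every convergent sequence of starting points, finish the proof. $\square$

### 4.2 The case $\theta=\infty$

Let $\varphi\in C_c^\infty(\mathbb R)$ and $\varphi_s=e^{sA}\varphi$. These functions are uniformly bounded and uniformly Lipschitz, and
$$(L-\partial_s)\varphi_s^{\otimes n}=\frac1k\sum_{i<j}c(x_i-x_j)\big(\varphi_s(x_i)-\varphi_s(x_j)\big)^2\prod_{l\ne i,j}\varphi_s(x_l).$$
Duhamel's formula and (8), with $h(w)=k^{-1}c(w)w^2$, give $|P_t^N\varphi^{\otimes n}-\varphi_t^{\otimes n}|\le C/\theta_N$ for $t\le T$. By the central limit theorem, $P^N_t\varphi^{\otimes n}\to P_t\varphi^{\otimes n}$ locally uniformly in $(t,x)$.

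### 4.3 Weighted convergence of the semigroups

Let $L^\circ$ and $P_t^\circ$ be the generator and semigroup for $c^\circ$; they depend on $N$. Put $\psi(x)=e^{-\sqrt{1+x^2}}$ and $\Psi=\psi^{\otimes n}$. By Lemma 1(c),
$$|P_t^\circ f|\le C\Psi^2\qquad\text{for }t\le T\text{ and bounded, compactly supported }f. \tag{11}$$

Let $f=\varphi^{\otimes n}$ with $\varphi\in C_c^\infty(\mathbb R)$. For every $\theta\in[0,\infty]$, Theorem A or §4.2 shows that $P_t^\circ f\to P_tf$ locally uniformly in $(t,x)$. Together with (11), this gives $|P_tf|\le C\Psi^2$ and
$$\lim_{N\to\infty}\sup_{t\le T}\sup_{\mathbb Z_N^n}\frac{|P_t^\circ f-P_tf|}{\Psi}=0,\qquad \lim_{t\to0}\sup_{\mathbb R^n}\frac{|P_tf-f|}\Psi=0. \tag{12}$$

## 5. Proof of Theorem B

Until §5.6 we assume that each system a.s. has finitely many particles. No bound on their number is needed. Write $\mu^N(x)=\mu^N(\{x\})$ and $\mu^{N,(n)}=M_N^{-n}\eta^{(n)}$. If $|f|\le\Psi$, then $\mu^{N,(n)}(f)$ and $(\mu^N)^{\otimes n}(f)$ differ by at most $n^2M_N^{-1}\mu^N(\psi)^{n-1}$.

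### 5.1 First moments

Let $[g]=\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|g|$. Translation changes $[g]$ by at most a factor $2$, so Taylor's formula gives $[Ag]\le[g'']$.

By (6), $E\mu_t^N$ is the convolution of $E\mu^N_0$ with a probability measure. So (3) gives $E\mu_t^N(|g|)\le C[g]$. For smooth $g\ge0$, optional stopping then yields
$$P\Big(\sup_{t\le T}\mu^N_t(g)>R\Big)\le C\big([g]+[g'']\big)/R. \tag{13}$$
Put $c^\sharp=c-c^\circ$ and $\psi_N=\psi+\sum_uc^\sharp(u)\psi(\cdot+u)$. Then $[\psi_N]+[\psi_N'']\le C$.

### 5.2 Long inclusion jumps are negligible

The next lemma controls a quadratic quantity using only (3). It is trivial when $p$ has finite range.

**Lemma 6.** *Let $I_N(g)=k^{-1}\int_0^T\sum_{x,u}c^\sharp(u)g(x)\mu_s^N(x)\mu^N_s(x+u)\,ds$. Then $I_N(\psi)\to0$ in probability.*

*Proof.* Take a smooth $\phi$ with $1_{[-1/2,1/2]}\le\phi\le1_{[-1,1]}$. Take $\zeta\ge0$ supported in $[-\frac12,\frac12]$, smooth away from $0$, and equal to $1-|w|$ near $0$. Since $\zeta+|\cdot|$ has bounded second derivative and $|\cdot|$ is convex,
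$$A\zeta\le C-\alpha N1_{\{0\}},\qquad\alpha=\sum_r|r|p(r)>0 .$$

Fix $u\in\mathbb Z_N$ with $|u|>1$, and set $G(x,y)=\phi(x)\zeta(y-x-u)$. We claim that, uniformly in $u$,
$$LG(x,y)\le C\psi_N(x)\psi_N(y-u)-\alpha N\phi(x)1_{y=x+u}.$$
We check the three parts of $L$ separately.

* The inclusion part is nonpositive, because $G\ge0$ vanishes on the diagonal.
* In the variable $x$, the distributional second derivative of $G$ is at most $C$, so $A_xG\le C$. This term vanishes if $|y-u|>2$. For $|x|>2$, only jumps longer than $1$ into $[-1,1]$ contribute, and they give at most $C\psi_N(x)$.
* In the variable $y$, we have $A_yG=\phi(x)A\zeta(y-x-u)$. For $|y-u|\le3$ use the bound on $A\zeta$. For $|y-u|>3$, only jumps longer than $1$ contribute, and they give at most $C\phi(x)\psi_N(y-u)$.

Let $\tau$ be the first time that $\mu^N_s(\psi_N)>R$. Apply Dynkin's formula to $\mu^{N,(2)}(G)\ge0$ on the event $\{\tau>0\}$. Bound the factor in $x$ by $CR$, and the factor in $y$ by its first moment. This gives
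$$N\,E\int_0^{T\wedge\tau}\sum_x\phi(x)\mu_s^N(x)\mu_s^N(x+u)\,ds\le CR .$$
Multiply by $c^\sharp(u)/\theta_N$ and sum over $u$. With (13), we get
$$P(I_N(\phi)>\varepsilon)\le\inf_{R>0}\Big(\frac CR+\frac{CR\,\delta_N(1)}\varepsilon\Big)\le C\sqrt{\delta_N(1)/\varepsilon}.$$

The same bound holds for each translate $\phi_j=\phi(\cdot-j)$, $j\in\mathbb Z$, since (3) is translation invariant. Finally $\psi\le C\sum_je^{-|j|}\phi_j$, and a union bound with thresholds $\varepsilon e^{|j|/2}$ finishes the proof. $\square$

Now let $f$ be bounded with compact support, and let $t\le T$. By (6),
$$Y^N_s:=\mu_s^{N,(n)}(P^\circ_{t-s}f)=Y_0^N+\text{local martingale}+\int_0^s\mu_r^{N,(n)}\big((L-L^\circ)P^\circ_{t-r}f\big)\,dr. \tag{14}$$
By (11), the integrand is bounded in absolute value by $C(1+\mu_r^N(\psi))^ne_N(r)$, where
$$e_N(r)=\delta_N(1)+\mu_r^N(\psi_N-\psi)+\frac1k\sum_{x,u}c^\sharp(u)\psi(x)\mu^N_r(x)\mu^N_r(x+u).$$

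By §5.1 and Lemma 6, $\int_0^Te_N\to0$ in probability. Choose $\epsilon_N\downarrow0$ with $P(\int_0^Te_N\ge\epsilon_N)\to0$, and define
$$\sigma=\inf\Big\{s:\ \mu^N_s(\psi)>R\ \text{ or }\int_0^se_N\ge\epsilon_N\Big\}.$$
Then $\limsup_NP(\sigma\le T)\le C/R$. On $\{\sigma>0\}$ and up to time $\sigma$, we have $\mu^N_s(\psi)\le R+1$, and the integral in (14) has total variation at most $C_R\epsilon_N$.

### 5.3 Tightness

Let $\varphi\in C_c^\infty(\mathbb R)$. Take stopping times $S=S_N\le T-1$ and numbers $h_N\downarrow0$, and put $S'=(S+h_N)\wedge\sigma$. Apply (14) from time $S$, with horizon $h_N$ and $f=\varphi^{\otimes n}$. By (12), uniformly on $\{S<\sigma\}$,
$$E\big[\mu^N_{S'}(\varphi)^n\mid\mathcal F_S\big]-\mu_S^N(\varphi)^n\to0 .$$
The cases $n=1,2$ give $E[(\mu^N_{S'}(\varphi)-\mu^N_S(\varphi))^2;\,S<\sigma]\to0$. Letting $R\to\infty$ verifies Aldous' criterion for $\mu^N(\varphi)$.

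The sets $\{\nu:\nu(\psi)\le R\}$ are compact in $\mathcal M$, so (13) gives compact containment. The jumps of $\mu^N(\varphi)$ are $O(1/M_N)$. Hence $\mu^N$ is tight, and its limit points are continuous.

### 5.4 Identification of the limit

Let $\mu$ be a limit point, with natural filtration $(\mathcal F_s)$. Fix $t>0$ and $\varphi\in C_c^\infty(\mathbb R)$ with $0\le\varphi\le1$. For $s\le t$, set
$$Y_s^{(n)}=\mu_s^{\otimes n}(P_{t-s}\varphi^{\otimes n})=\hat E\big[(\mu_sK_{0,t-s}\varphi)^n\big],$$
where $\hat E$ averages over an independent flow.

With $f=\varphi^{\otimes n}$, the pair $(\mu^N,Y^N)$ converges to $(\mu,Y^{(n)})$ along the subsequence, and $Y^{(n)}$ is continuous. To see this, note that $\sup_s\mu_s^N(\psi)$ is tight. So (12) lets us replace $P^\circ$ by $P$, and the bound $C\Psi^2$ lets us cut off $P_{t-s}f$ outside a large compact set. What remains is a continuous functional of the path.

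The integral in (14) tends to $0$ uniformly in probability. Stop the local martingale in (14) when $\mu^N(\psi)$ exceeds $M_N^{1/n}$, an event of vanishing probability. It then has uniformly bounded jumps. Limits in law of local martingales with uniformly bounded jumps are local martingales for the filtration of the joint limit [JS, IX.1.17]. Hence $Y^{(n)}-Y_0^{(n)}$ is a local martingale.

By Jensen's inequality, $(Y^{(n)})^2\le Y^{(2n)}$. On each event $\{Y_0^{(2n)}\le R\}$, the nonnegative process $Y^{(2n)}$ is a supermartingale. On that event $Y^{(n)}$ is therefore bounded in $L^2$ over all stopping times, and so it is a true martingale. Letting $R\to\infty$,
$$E[\mu_t(\varphi)^n\mid\mathcal F_s]=\hat E\big[(\mu_sK_{0,t-s}\varphi)^n\big]\qquad\text{for all }n .$$

These moments determine the law. Indeed, $K_{0,t-s}\varphi(x)$ lies in $[0,1]$ and has mean at most $Ce^{-x^2/C}$. So its $L^n$ norm is at most $Ce^{-x^2/(Cn)}\le C'n/(1+x^2)$, with constants independent of $n$. By Minkowski's inequality,
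$$\hat E\big[(\mu_sK_{0,t-s}\varphi)^n\big]^{1/n}\le C'n\int\frac{\mu_s(dx)}{1+x^2}.$$
The integral is a.s. finite by §5.1 and Fatou's lemma. Thus Carleman's condition holds.

Now let $\varphi$ run through a countable dense family and compare Laplace functionals. The conditional law of $\mu_t$ given $\mathcal F_s$ is that of $\mu_sK_{0,t-s}$. This is the transition law of the Markov process $\mu_0K_{0,t}$, so part 1 is proved.

### 5.5 Individual condensates

Fix $t>0$ and $b>0$. For $\varepsilon\le1$, let $f_\varepsilon(x,y)=1\{|x|\le b,\ 0<|x-y|\le\varepsilon\}$. By (8), $P_t^\circ f_\varepsilon\le C\varepsilon$. Combining this with (11) gives $P^\circ_tf_\varepsilon\le C\sqrt\varepsilon\,\Psi$. Stopping (14) at $\sigma$, we get
$$E\big[(\mu_t^N)^{\otimes2}(f_\varepsilon);\ \sigma>t\big]\le CR^2\sqrt\varepsilon+C_R\epsilon_N .$$
So $(\mu_t^N)^{\otimes2}(f_\varepsilon)\to0$ in probability as $N\to\infty$ and then $\varepsilon\to0$.

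Let $F$ be smooth with compact support in $[-b,b]\times(0,\infty)$. Put $g(x,z)=F(x,z)/z$, with $g(x,0)=0$. Then $\Pi(\nu)(F)=\int g(x,\nu(\{x\}))\,\nu(dx)$. The functional
$$\Phi_\varepsilon(\nu)=\int g\Big(x,\int(1-|x-y|/\varepsilon)_+\,\nu(dy)\Big)\nu(dx)$$
is continuous on $\mathcal M$, and for every $\nu$,
$$|\Phi_\varepsilon(\nu)-\Pi(\nu)(F)|\le C\,\nu^{\otimes2}(f_\varepsilon).$$
For $\nu=\mu_t$, the right side tends to $0$ by dominated convergence. For $\nu=\mu_t^N$, it was just estimated. Hence $\Pi(\mu_t^N)(F)$ converges in law to $\Pi(\mu_t)(F)$, jointly with $\mu^N$ and jointly for finitely many $F$ and $t$. This proves part 2.

### 5.6 Infinite systems

Fix $N$ and consider the truncated systems of §1.1. The rate at which $\eta_x$ changes is at most $C_N(1+\eta_x)(1+\sum_yc(y-x)\eta_y)$. By (6) with $n=1$ and optional stopping, as in (13), the suprema over $[0,T]$ of both factors are tight uniformly in $\ell$. So Aldous' criterion holds in the product topology. Limit points therefore exist and have no fixed times of discontinuity.

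For fixed $N$, both $\mu^N$ and $\Pi(\mu^N)$ are continuous functions of $\eta$. Choose $\ell_N\ge N$ so that the joint law of $\mu^N$ and $(\Pi(\mu^N_{t_j}))_j$ for the truncated system is within Prokhorov distance $1/N$ of that for the infinite system. The truncated initial data satisfy the hypotheses of Theorem B with the same $\mu_0$. So the theorem for finite systems implies it for infinite ones. $\square$

## 6. Consequences

**Proof of Corollary C.** The first assertion follows from Theorem B and the law of large numbers. The self-duality identity in the second assertion is the integrated form of (6):
$$E\,\mu_t^{N,(j)}(f)=E\,\mu_0^{N,(j)}(P^N_tf),\qquad j\le n,\quad f\ge0. \tag{15}$$

The density of $E\mu_0^{N,(n)}$ with respect to $m_N$ equals $\rho^n$ at points with distinct coordinates, and is at most $Ck$ elsewhere. Since $m_N$ is invariant,
$$E\,\mu_t^{N,(n)}(f)=\rho^nN^{-n}\sum_{x\text{ distinct}}P_t^Nf(x)+O\big(k\|f\|_{L^1(m_N)}\big),$$
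and the whole expression is $O(\|f\|_{L^1(m_N)})$. By approximation we may therefore assume that $f$ is continuous with compact support.

By reversibility, the terms with $|x|>R$ contribute at most $C\int|f(y)|P_y(|X^N(t)|>R)\,m_N(dy)$. By tightness this is small for large $R$, uniformly in large $N$. Theorem A now gives the limit $\rho^n\int P_tf\,dx$.

Theorem A also shows that $P_t$ is symmetric for $m$. Lebesgue measure is the restriction of $m$ to points with distinct coordinates, so the limit equals $\rho^n\int fq_t\,dm$. The difference between $\mu^N_t(\varphi)^n$ and $\mu_t^{N,(n)}(\varphi^{\otimes n})$ consists of factorial terms of lower order, each with an extra factor $O(1/N)$. This proves the moment formula.

For $n=2$, the difference $W=X_1-X_2$ is a one-dimensional sticky Brownian motion. It has $d\langle W\rangle=2\cdot1_{W\ne0}\,dt$, and by (2) the process $|W|-2\theta\int1_{W=0}\,ds$ is a martingale. Itô's formula for $e^{-\lambda t-\sqrt\lambda|W_t|}$ gives
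$$\int_0^\infty e^{-\lambda t}P_w(W_t=0)\,dt=\frac{e^{-\sqrt\lambda|w|}}{\lambda+2\theta\sqrt\lambda}.$$
Inverting yields the classical formula $P_w(W_t=0)=a_t(w)$. Thus $q_t(x,y)=1-a_t(x-y)$, and (4) follows. $\square$

**The torus.** For $\theta=0$ and finite-range $p$, Theorems A and B also hold on $\mathbb Z_N/\mathbb Z$, with the coalescing flow on the circle as the limit. Three changes are needed in the proof.

1. The bound on $\|v\|_\infty^2$ before (8) gains a term $\|v\|^2$. This replaces $t^{-1/2}$ by $1+t^{-1/2}$.
2. In §4.1, use the test function $v\equiv1$, which gives $\kappa_N\le1$.
3. In §§4.3–5.5, take $\psi\equiv1$ and $c^\circ=c$. Then $\mu^N(\psi)$ is the conserved total mass, the error term in (14) vanishes, and the variables in the moment problem are bounded given $\mu_0$.
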